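\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}

\title{A one-dimensional proof of the diffuse-interface limit\\ of a ferromagnetic spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A ferromagnetic spin system assigns a value $u_i\in\{0,1\}$ to each site of a lattice, and its energy
\begin{equation}\label{general}
\sum_{i,j}c_{ij}(u_i-u_j)^2,\qquad c_{ij}\ge 0,
\end{equation}
is the total weight of the bonds whose endpoints disagree. When the interactions have short range, the large-scale behaviour of (\ref{general}) is governed by sharp interfaces. Caffarelli and de la Llave \cite{CDL} studied plane-like ground states for periodic coefficients. Alicandro, Braides and Cicalese \cite{ABC} obtained anisotropic perimeters as $\Gamma$-limits, and Braides and Piatnitski \cite{BP} proved periodic and random homogenization theorems. Alicandro and Gelli \cite{AG} showed that long bonds may add non-local terms to the limit. The subject is treated at length in the monograph \cite{ABCS}.

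Braides, Causin and Solci \cite{BCS} found a system whose limit does not separate the two phases at all. They consider a chain of $n^2$ sites in $(0,1)$, with unit bonds between sites whose indices differ by $1$ or by $n$. They prove that its energy, divided by $n$, $\Gamma$-converges to
\begin{equation}\label{limit}
2\,|\{0<u<1\}|+|Du|(0,1),
\end{equation}
which is finite on all $BV$ functions with values in $[0,1]$. For the lower bound they rearrange the spins in blocks of $n$ sites, fold the chain into a square, apply the $\Gamma$-convergence theorem for the planar nearest-neighbour model, and compute the anisotropic perimeter of a subgraph. For the upper bound they reduce to step functions by reflection, mollification, truncation and sampling. Theirs is the only proof known to us.

In this paper we derive the same theorem from two elementary inequalities, valid for each fixed $n$. The argument stays in dimension one. It needs no rearrangement, no sets of finite perimeter, no earlier $\Gamma$-convergence theorem and no density argument for the limit energy.

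\medskip
The idea for the lower bound is to average the spins over a sliding window of length $1/n$. The total variation of this average is exactly the energy of the long bonds. Where the average lies strictly between $0$ and $1$, the window contains two jumps, unless the long bond across it is broken, and the latter happens only for a fraction $O(1/n)$ of the windows. This accounts for the factor $2$ in (\ref{limit}). For the upper bound we compare an arbitrary $BV$ target with a sawtooth of period $1/n$, and average the resulting energy over the phase of the sawtooth.

Several of these ingredients have precedents. Averages over disjoint blocks are used in \cite{BCS}, and by Braides and Solci in \cite{BS}, and sliding averages are a standard way of turning difference quotients into derivatives. Comparison with a sawtooth is the pulse-width modulation of signal processing, and for step functions it gives essentially the patterns of \cite{BCS}. Averaging over one common threshold is the mechanism of the discrete coarea formula (see Chambolle, Giacomini and Lussardi \cite{CGL}) and of randomized rounding for minimum cuts (see Bertsimas, Teo and Vohra \cite{BTV}). Our contribution is to combine them in the inequalities (\ref{lower}) and (\ref{upper}) below. We do not discuss the volume-constrained and periodic problems that are also considered in \cite{BCS}.

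\section{Statement of the result}
Throughout, $n\ge2$ is an integer, $h=1/n$, and $|\cdot|$ denotes the Lebesgue measure of a set. We divide $(0,1)$ into the cells
$$
C_i=\big((i-1)h^2,\,ih^2\big),\qquad i=1,\dots,n^2,
$$
and denote by $\mathcal A_n$ the set of $v\in L^\infty(0,1)$ that take a constant value $v_i\in\{0,1\}$ on each $C_i$. The energies of the short and of the long bonds are
$$
S_n(v)=h\sum_{i=1}^{n^2-1}|v_{i+1}-v_i|,\qquad
L_n(v)=h\sum_{i=1}^{n^2-n}|v_{i+n}-v_i|.
$$
We set $F_n=S_n+L_n$ on $\mathcal A_n$, and $F_n=+\infty$ elsewhere in $L^\infty(0,1)$. Since $|v_i-v_j|=(v_i-v_j)^2$, this is the functional of \cite{BCS}.

\begin{theorem}[Braides, Causin and Solci]\label{main}
In the weak-$*$ topology of $L^\infty(0,1)$, the $\Gamma$-limit of $F_n$ exists and equals
$$
F(u)=\begin{cases}
2\,|\{0<u<1\}|+|Du|(0,1)&\hbox{if }u\in BV(0,1)\hbox{ and }0\le u\le1,\\
+\infty&\hbox{otherwise.}
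\end{cases}
$$
\end{theorem}

To pass from spins to $BV$ functions we use the moving average
\begin{equation}\label{average}
M_nv(x)=\frac1h\int_{(1-h)x}^{(1-h)x+h}v(y)\,dy=\int_0^1v\big((1-h)x+hs\big)\,ds,\qquad x\in(0,1).
\end{equation}
The factor $1-h$ keeps the window of integration inside $(0,1)$. Note that this window contains $x$, and that $0\le M_nv\le1$ for $v\in\mathcal A_n$. Averaging does not affect weak limits.

\begin{lemma}\label{weak}
If $u_n\in\mathcal A_n$, then $M_nu_n-u_n\weakstar0$ in $L^\infty(0,1)$.
\end{lemma}

\begin{proof}
For $b,s\in(0,1)$ we have
$$
(1-h)\int_0^b u_n\big((1-h)x+hs\big)\,dx=\int_{hs}^{b+h(s-b)}u_n\,dy,
$$
and the right-hand side is within $2h$ of $\int_0^bu_n\,dy$. Integrating in $s$ gives $|\int_0^b(M_nu_n-u_n)\,dx|\le3h$. This suffices, because $|M_nu_n-u_n|\le1$ and the functions $\chi_{(0,b)}$ span a dense subspace of $L^1(0,1)$.
\end{proof}

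We quote only the following two textbook facts on $BV$ functions of one variable (see \cite{AFP}, Sections 3.1 and 3.2).
\begin{enumerate}
\item[(a)] If $0\le w_n\le1$ and $|Dw_n|(0,1)$ is bounded, then a subsequence converges a.e.\ to some $w\in BV(0,1)$, and $|Dw|(0,1)\le\liminf|Dw_n|(0,1)$ along that subsequence.
\item[(b)] Each $u\in BV(0,1)$ with $0\le u\le1$ has a representative with values in $[0,1]$ that is continuous outside a countable set and satisfies $\sum_k|u(z_{k+1})-u(z_k)|\le|Du|(0,1)$ for every finite increasing sequence $(z_k)$ in $(0,1)$.
\end{enumerate}

\section{Proof of the result}
All the functionals are infinite outside $\{0\le u\le1\}$, a set which is weak-$*$ compact and metrizable. Theorem \ref{main} therefore amounts to the usual two inequalities along sequences, which are given by the next two propositions.

\begin{proposition}[Lower bound]
For every $v\in\mathcal A_n$,
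\begin{equation}\label{lower}
\Big(1-\frac1n\Big)F(M_nv)\le F_n(v).
\end{equation}
If $u_n\in\mathcal A_n$ and $u_n\weakstar u$ in $L^\infty(0,1)$, then $F(u)\le\liminf_nF_n(u_n)$.
\end{proposition}

\begin{proof}
For $y\in(0,1-h)$ let $m(y)$ be the mean of $v$ on $(y,y+h)$, let $N(y)$ be the number of jump points of $v$ in that interval, and let $d(y)=|v(y+h)-v(y)|$. Since $d=|v_{i+n}-v_i|$ on $C_i$, and each jump point is counted in $N(y)$ for a set of $y$ of measure at most $h$, we have
\begin{equation}\label{integrals}
\int_0^{1-h}d(y)\,dy=hL_n(v),\qquad \int_0^{1-h}N(y)\,dy\le S_n(v).
\end{equation}
The function $m$ is Lipschitz with $|m'|=d/h$ a.e., and $M_nv(x)=m((1-h)x)$. Hence
\begin{equation}\label{variation}
|D(M_nv)|(0,1)=|Dm|(0,1-h)=L_n(v).
\end{equation}

Suppose that $0<m(y)<1$ and that $y$ is not a multiple of $h^2$. Then $v$ takes both values in $(y,y+h)$, so that $N(y)\ge1$. If $N(y)=1$, the values at the two ends differ, so that $d(y)=1$. In either case $N(y)+d(y)\ge2$. Integrating and using (\ref{integrals}), we get
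$$
2(1-h)\,|\{0<M_nv<1\}|=2\,|\{0<m<1\}|\le S_n(v)+hL_n(v).
$$
Adding $(1-h)$ times (\ref{variation}) gives (\ref{lower}).

Now let $u_n\weakstar u$. We may assume, passing to a subsequence, that $F_n(u_n)$ converges to its lower limit and that this is finite. By (\ref{lower}) and (a), a further subsequence of $w_n=M_nu_n$ converges a.e.\ to a $BV$ function with values in $[0,1]$. This function is $u$, by Lemma \ref{weak} and dominated convergence. At a.e.\ point where $0<u<1$ we have $0<w_n<1$ eventually, so Fatou's lemma gives $|\{0<u<1\}|\le\liminf_n|\{0<w_n<1\}|$. Together with (a) and (\ref{lower}), this yields
$$
F(u)\le\liminf_nF(w_n)\le\lim_nF_n(u_n).\qedhere
$$
\end{proof}

\begin{proposition}[Upper bound]
If $F(u)<+\infty$, then there are $u_n\in\mathcal A_n$ such that $u_n\weakstar u$ in $L^\infty(0,1)$ and, for every $n$,
\begin{equation}\label{upper}
F_n(u_n)\le\Big(1+\frac1n\Big)F(u).
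\end{equation}
\end{proposition}

\begin{proof}
Take the representative of $u$ given by (b), and write $V=|Du|(0,1)$. Let $a_i$ be one of the values of $u$ on $C_i$, chosen in $\{0,1\}$ whenever this is possible. If $0<a_i<1$, the whole cell $C_i$ lies in $\{0<u<1\}$. Hence
\begin{equation}\label{samples}
h^2\,\#\{i:0<a_i<1\}\le|\{0<u<1\}|,\qquad
\sum_i|a_{i+1}-a_i|\le V,\qquad
\sum_i|a_{i+n}-a_i|\le nV,
\end{equation}
where the last inequality is (b) applied to each residue class of $i$ modulo $n$.

Let $\langle\cdot\rangle$ denote the fractional part. For $t\in\mathbb R/\mathbb Z$ define $v^t\in\mathcal A_n$ by
\begin{equation}\label{sawtooth}
v^t_i=1\quad\Longleftrightarrow\quad\langle t-ih\rangle<a_i .
\end{equation}
In other words, $v^t_i=\chi_{A_i}(t)$, where $A_i=ih+[0,a_i)$ is an arc of the circle $\mathbb R/\mathbb Z$. Thus $\int_0^1|v^t_i-v^t_j|\,dt=|A_i\triangle A_j|$. The arcs $A_i$ and $A_{i+n}$ start at the same point, and so do $A_i+h$ and $A_{i+1}$. Moreover, $|A_i\triangle(A_i+h)|$ is at most $2h$, and vanishes if $a_i\in\{0,1\}$. Therefore
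$$
|A_i\triangle A_{i+n}|=|a_{i+n}-a_i|,\qquad
|A_i\triangle A_{i+1}|\le2h\,\chi_{(0,1)}(a_i)+|a_{i+1}-a_i|.
$$
Summing over $i$ and using (\ref{samples}), we obtain
$$
\int_0^1L_n(v^t)\,dt\le V,\qquad
\int_0^1S_n(v^t)\,dt\le2\,|\{0<u<1\}|+hV.
$$
So there is $t_n$ such that $u_n=v^{t_n}$ satisfies $F_n(u_n)\le F(u)+hV$, which implies (\ref{upper}).

It remains to check the convergence. Fix $x\in(0,1)$, and let $\alpha_n$ and $\beta_n$ be the infimum and the supremum of $u$ on $[x-2h,x+2h]\cap(0,1)$. Then $\alpha_n\le a_i\le\beta_n$ for every cell $C_i$ that meets the window in (\ref{average}). This window has length $nh^2$, so the cells of each residue class modulo $n$ fill exactly a fraction $h$ of it. On these $n$ classes, $\langle t_n-ih\rangle$ takes $n$ values in $[0,1)$ with spacing $h$, and the proportion of them below any level $c\in[0,1]$ is within $h$ of $c$. By (\ref{sawtooth}),
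$$
\alpha_n-h\le M_nu_n(x)\le\beta_n+h .
$$
Hence $M_nu_n(x)\to u(x)$ at every continuity point of $u$, and so almost everywhere. Dominated convergence and Lemma \ref{weak} give $u_n\weakstar u$.
\end{proof}

\end{document}
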